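\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ta}{\mathbb{T}_{\alpha}}
\newcommand{\Ka}{\mathcal{K}_{\alpha}^{+}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\fin}{\subseteq_{\mathrm{fin}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Bi-Colored Expansions via General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jalili, Pourmahdian and Khani associated a theory $\Ta$ of bi-colored structures with every indecomposable geometric theory $T$ and every real number $0<\alpha\le 1$. They proved that $\Ta$ is complete, that it axiomatizes the rich structures of a Fra\"{i}ss\'{e}-Hrushovski class, and that it inherits dependence from $T$, as well as strong dependence when $\alpha$ is rational. We give a short proof of these results. Adjoining a single set of colored points in general position reduces the richness of saturated models to one compactness argument, which is the same for every $\alpha$. Both transfer theorems then follow from one lemma on indiscernible sequences. Points in general position also show that $\Ta$ is never strongly dependent for irrational $\alpha$, which the original paper proves when $T$ defines a linear order.
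\\
\textit{Keywords:} Bi-Colored Expansions; Geometric Theories; Pre-dimension; General Position; Dependence (NIP); Strong Dependence.
\\
\textit{AMS Subject Classification 2020} 03C45.
\end{abstract}

\section{Introduction}

In a Fra\"{i}ss\'{e}-Hrushovski construction, building a rich structure is usually easier than finding its theory. Richness asks for embeddings with closed image, whereas the natural axioms only ask for embeddings. Our aim is to show that, for bi-colored expansions of geometric theories, the passage from the second kind of embedding to the first takes about a page.

Two lines of research lie behind the subject. The first is the study of fields with a color predicate, begun by Poizat \cite{P99} and Baldwin and Holland \cite{BH00}. Khani and Pourmahdian \cite{KP18} carried it over to ordered fields, and Jalili, Pourmahdian and Khani \cite{JPK} to geometric theories.

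The second is the model theory of sparse random graphs. Baldwin and Shelah \cite{BS97} axiomatized the almost sure theories by means of semi-genericity, and Laskowski \cite{L07} showed that $\forall\exists$-axioms suffice. Ikeda, Kikyo and Tsuboi \cite{IKT09} extended the $\forall\exists$-axiomatization to arbitrary weights, and Gunatilleka \cite{G18} did the same for Laskowski's quantifier elimination.

To state the results, let $T$ be a complete, indecomposable geometric theory with quantifier elimination in a countable language, and let $0<\alpha\le 1$. Add a unary predicate $p$ and consider the pre-dimension
\[
\delta(A)=\dim(A)-\alpha|p(A)|.
\]
Let $\Ka$ be the class of structures on which $\delta$ is non-negative, and let $\Ta$ be the theory introduced in \cite{JPK} (Definition \ref{def:T} below). We prove that $\Ta$ is complete and that its $\omega_1$-saturated models are exactly the $\omega_1$-rich members of $\Ka$. We then prove that $\Ta$ is dependent if $T$ is, that it is strongly dependent if $T$ is and $\alpha$ is rational, and that it is not strongly dependent if $\alpha$ is irrational. These are the main results of \cite{JPK}, except that the last one is proved there for theories defining a linear order.

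The completeness proof in \cite{JPK} treats rational and irrational $\alpha$ separately. For irrational $\alpha$ it builds minimal pairs, amalgamates many copies of them, derives semi-genericity by a $\Delta$-system argument, and ends with an induction on formulas. Dependence is obtained afterwards from a calculus of independence and a count of coheirs. We need none of these steps. Given a finite closed extension $A\le B$, we add colored points in general position until the whole set has, over $A$, dimension $r$ and $t$ colored points, where $r-\alpha t$ is tiny and non-negative. Any copy of this set over a closed set $A$ makes $B$ almost closed, and saturation removes the word ``almost''.

Several ideas are borrowed. Controlling closures by an extension of very small pre-dimension is Laskowski's idea \cite{L07}, and deducing richness directly from saturation is in the spirit of \cite{P99,IKT09}. The use of indecomposability to find points in general position comes from \cite{JPK}, where general position is asked for over $B$. The saving here comes from asking for it with respect to every subset of $B$, so that one step uses up all the available pre-dimension. In Section 4 we keep two further ideas of \cite{JPK}: replacing the terms of an indiscernible sequence by closures, and using a summable series of negative pre-dimensions. No result of \cite{JPK} is assumed.

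Section 2 sets up dimension, general position and closed sets. Section 3 proves the axiomatization theorem, and Section 4 deals with dependence and strong dependence.

\section{Bi-Colored Structures}
\subsection{Setting and General Position}

Throughout, $T$ is a complete theory with infinite models and quantifier elimination in a countable language $\LL$. It is \emph{geometric}: algebraic closure has the exchange property and $\exists^\infty$ is eliminated. The symbols $\acl$, $\dim$ and $\tp_\LL$, and the word ``independent'', always refer to $T$. We write $XY$ for $X\cup Y$, and $\bar d_J$ for the subtuple of $\bar d$ with indices in $J$. The dimension of a formula $\varphi(\bar x,\bar a)$ is the largest value of $\dim(\bar d/\bar a)$ on its solutions in elementary extensions.

Besides the usual rules for dimension in a pre-geometry, we use the following standard facts; see \cite[Section 2]{HP94}.

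\begin{fact}\label{f:dim}\hfill
\begin{enumerate}
\item If $\dim(\bar d/\bar a)\le k$, then some formula in $\tp_\LL(\bar d\bar a)$ forces this inequality on all its solutions.
\item The condition ``$\varphi(\bar x,\bar y)$ has dimension $k$ in $\bar x$'' is expressed by a formula $d_{\varphi,k}(\bar y)$.
\item If $M\models T$ and $M\models d_{\varphi,k}(\bar a)$, then $\varphi(\bar x,\bar a)$ has a solution $\bar d$ in an elementary extension of $M$ with $\dim(\bar d/M)=k$.
\end{enumerate}
\end{fact}

\begin{dfn}\label{def:strong}
Let $\bar d\bar a$ be a tuple without repetitions and $k=\dim(\bar d/\bar a)$. A formula $\varphi(\bar x,\bar y)\in\tp_\LL(\bar d\bar a)$ is \emph{strong} for $\bar d,\bar a$ if its solutions have no repetitions, and every solution $\bar d'\bar a'$ with $\dim(\bar d'/\bar a')=k$ satisfies
\[
\dim(\bar d'_J/\bar a')\ge\dim(\bar d_J/\bar a)\quad\text{for all }J.
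\]
\end{dfn}

By additivity of dimension, this is equivalent to the definition in \cite{JPK}.

\begin{lem}\label{l:strong}
With this notation, each $\theta\in\tp_\LL(\bar d\bar a)$ is implied by a strong formula $\varphi$ for which $d_{\varphi,k}(\bar a)$ holds.
\end{lem}
\begin{proof}
Conjoin to $\theta$ the statement that the variables are distinct and, for each $J$, a formula of $\tp_\LL(\bar d\bar a)$ forcing $\dim(\bar x/\bar x_J\bar y)\le\dim(\bar d/\bar d_J\bar a)$. The result is strong by additivity, and the case $J=\emptyset$ gives $d_{\varphi,k}(\bar a)$.
\end{proof}

We assume from now on that $T$ is \emph{indecomposable}: an algebraically closed set of finite dimension is never a finite union of subsets of smaller dimension. The free-amalgamation hypothesis of \cite{JPK} will not be needed. Indecomposability enters only through the next lemma.

\begin{lem}[General position]\label{l:gp}
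In a model of $T$, let $A\subseteq B$ with $B\setminus A$ finite, and let $\bar g$ be a tuple of $s\ge2$ elements independent over $B$. Put $r=\dim(B/A)+s$. For every $k$ there is a $k$-element set $E\subseteq\acl(B\bar g)\setminus B$ such that
\[
\dim(B'E'/A)=\min\{\dim(B'/A)+|E'|,\ r\}\quad\text{for all }B'\subseteq B,\ E'\subseteq E.
\]
In particular $\dim(E'/B)=\min\{|E'|,s\}$.
\end{lem}
\begin{proof}
Let $W=\acl((B\setminus A)\bar g)$, a set of finite dimension with $\dim(W/A)=r$. We choose $e_1,\dots,e_k\in W$ in turn, so that
\[
e_j\notin\acl(AF)\quad\text{whenever }F\subseteq(B\setminus A)e_1\dots e_{j-1}\text{ and }\dim(F/A)<r.
\]
There are finitely many such $F$. Each $\acl(AF)\cap W$ is a proper algebraically closed subset of $W$, and so has smaller dimension than $W$. Hence indecomposability provides $e_j$.

The $e_j$ are distinct and lie outside $B$, because $r\ge2$ and $r>\dim(B/A)$. Let $E=\{e_1,\dots,e_k\}$. When the elements of $E'$ are added to $B'$ in order, each raises the dimension over $A$ by one, until the maximum $r$ is reached.
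\end{proof}

\subsection{Colorings and Closed Sets}

Fix $0<\alpha\le1$ and let $\LL_p=\LL\cup\{p\}$. A \emph{colored set} is a subset $X$ of a model of $T$ with a distinguished subset $p(X)$ of \emph{colored} points. An \emph{embedding} of colored sets is an $\LL$-elementary map preserving $p$ and $\neg p$. For structures this is the usual notion, by quantifier elimination. We write $\langle X\rangle$ for the substructure generated by $X$, and we admit the empty structure.

For subsets $C,X$ of a colored set, with $C\setminus X$ finite, put
\[
\delta(C/X)=\dim(C/X)-\alpha|p(C\setminus X)|,\qquad \delta(C)=\delta(C/\emptyset).
\]
Additivity and monotonicity of dimension give
\begin{align}
\delta(CC'/X)&=\delta(C/X)+\delta(C'/XC),\label{e:add}\\
\delta(C/X)&\ge\delta(C\cap Y/X)+\delta(C/Y)\qquad\text{for }X\subseteq Y.\label{e:sub}
\end{align}

\begin{dfn}
We say that $X$ is \emph{closed} in $Y$, written $X\le Y$, if $X\subseteq Y$ and $\delta(C/X)\ge0$ for all $C\fin Y$. The class $\Ka$ consists of the $\LL_p$-structures $M\models T^\forall$ with $\emptyset\le M$.
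\end{dfn}

If $Y\setminus X$ has no colored points, then $X\le Y$. In particular a colored set $X$ with $\emptyset\le X$ lies in a member of $\Ka$: leave the rest of the ambient model non-colored. The next two lemmas are routine for pre-dimensions (compare \cite{BS96}).

\begin{lem}\label{l:closed}
The relation $\le$ is transitive. Moreover, the following hold in any colored set $M$ with $\emptyset\le M$.
\begin{enumerate}
\item If $X\le M$ and $X\subseteq X'\subseteq M\cap\acl(X)$, then $X'\setminus X$ has no colored points and $X'\le M$.
\item Intersections and directed unions of closed sets are closed.
\item If $X\le M$ and $B\fin M$, then $XE\le M$ for some countable $E\supseteq B$. For rational $\alpha$ we can take $E$ finite.
\end{enumerate}
\end{lem}
\begin{proof}
Transitivity is immediate from \eqref{e:sub}.

1. A colored $c\in X'\setminus X$ would have $\delta(c/X)=-\alpha$. So there is none, and $\delta(C/X')=\delta(C/X)$ for all finite $C$.

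2. Let $X,Y\le M$. For $C\fin X$, \eqref{e:sub} gives $\delta(C/X\cap Y)\ge\delta(C/Y)\ge0$. Thus $X\cap Y\le X\le M$. Now let $X$ be an arbitrary intersection of closed sets and $C$ be finite. Some finite subintersection $Y$ has $C\cap Y\subseteq X$, and then $\delta(C/X)\ge\delta(C/Y)\ge0$. If $X$ is a directed union of sets $X_i$, then $\delta(C/X)=\delta(C/X_i)$ for all large $i$.

3. For rational $\alpha$, the non-negative numbers $\delta(E/X)$, $B\subseteq E\fin M$, have a common denominator. Choose $E$ giving the least of them and use \eqref{e:add}. In general, choose finite sets $B=E_0\subseteq E_1\subseteq\cdots$ such that $\delta(E_n/X)$ is within $1/n$ of the infimum of $\delta(\,\cdot\,/X)$ on the finite supersets of $E_{n-1}$. By \eqref{e:add}, $\delta(C/XE_n)\ge-1/n$ for all finite $C$. So $E=\bigcup_nE_n$ works.
\end{proof}

Thus every $X\subseteq M$ lies in a least closed set $\cl(X)$, which is the union of the sets $\cl(F)$ for $F\fin X$. Each such $\cl(F)$ is countable, and is finite when $\alpha$ is rational. For $F\fin X$ put
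\[
D_X(F)=\inf\{\delta(G):F\subseteq G\fin X\}.
\]

\begin{lem}\label{l:D}
Let $\emptyset\le M$ and $X\subseteq M$. Then $X\le M$ if and only if $D_M(F)\ge D_X(F)$ for all $F\fin X$. In that case equality holds.
\end{lem}
\begin{proof}
Always $D_M(F)\le D_X(F)$. If $X\le M$, then $\delta(G)\ge\delta(G\cap X)$ for all $G\fin M$ by \eqref{e:sub}, which gives the reverse inequality.

Suppose instead that $\delta(C/X)=-\epsilon<0$. Choose $F\fin X$ containing $C\cap X$ with $\dim(C/F)=\dim(C/X)$. Then $\delta(GC)=\delta(G)-\epsilon$ whenever $F\subseteq G\fin X$. Hence $D_M(F)\le D_X(F)-\epsilon$.
\end{proof}

\begin{rem}\label{r:type}
For real $\rho$, the condition $\delta(\bar x)\ge\rho$ is expressed, modulo $T$, by a set of $\LL_p$-formulas. Indeed, if $\delta(\bar c)<\rho$, this is forced by a formula which records the equalities and colors in $\bar c$ and bounds its dimension (Fact \ref{f:dim}(1)). Take the negations of all such formulas. Quantifying each of them universally, we can also express ``$\delta(\bar x\bar y)\ge\rho$ for all $\bar y$''.
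\end{rem}

\section{Rich Structures and their Theory}
\subsection{Richness}

An embedding into $M$ is \emph{strong} if its image is closed in $M$.

\begin{dfn}
Let $\lambda$ be an infinite cardinal. A structure $M\in\Ka$ is \emph{$\lambda$-rich} if $M\models T$ and, for all $M_1\le M_2$ in $\Ka$ generated by fewer than $\lambda$ elements, every strong embedding $M_1\to M$ extends to a strong embedding $M_2\to M$.
\end{dfn}

Call $\lambda$ \emph{admissible} if it is uncountable, or if $\lambda=\aleph_0$ and $\alpha$ is rational. For such $\lambda$, the closure of a set of size $<\lambda$ again has size $<\lambda$.

\begin{lem}\label{l:bf}
Let $\lambda$ be admissible and let $M,N$ be $\lambda$-rich. The strong embeddings $f:X\to N$, where $X\le M$ and $|X|<\lambda$, form a back-and-forth system. Hence they are $\LL_p$-elementary, and $M\equiv N$.
\end{lem}
\begin{proof}
The empty map belongs to the system. By Lemma \ref{l:closed}(1), each $f$ in the system extends to a strong embedding of $\langle X\rangle$, so it preserves quantifier-free formulas. Given $c\in M$, put $X'=\cl(Xc)$. Then $\langle X\rangle\le\langle X'\rangle$, and richness extends $f$ to a strong embedding $\langle X'\rangle\to N$. Its restriction to $X'$ is in the system. The other direction is symmetric.
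\end{proof}

\subsection{The Axioms}

\begin{dfn}\label{def:T}
The theory $\Ta$ consists of the following.
\begin{enumerate}
\item The theory $T$.
\item The sentences saying that $\delta$ is non-negative (Remark \ref{r:type}).
\item The sentences
\[
\forall\bar y\,\Big[d_{\varphi,k}(\bar y)\to\exists\bar x\,\Big(\varphi(\bar x,\bar y)\wedge\bigwedge_{p(d_i)}p(x_i)\wedge\bigwedge_{\neg p(d_i)}\neg p(x_i)\Big)\Big],
\]
where $\bar a\le\bar a\bar d$ lie in a member of $\Ka$, no $d_i$ is in $\acl(\bar a)$, $k=\dim(\bar d/\bar a)$, and $\varphi$ is strong for $\bar d,\bar a$.
\end{enumerate}
\end{dfn}

In \cite{JPK} the third scheme has one more premise, namely that some solution of dimension at least $k$ avoids $\acl(\bar y)$. This follows from $d_{\varphi,k}(\bar y)$ by taking $J$ to be a singleton in Definition \ref{def:strong}. So the two theories are the same. The goal of this section is the following.

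\begin{thm*}
$\Ta$ is complete, and its $\omega_1$-saturated models are exactly the $\omega_1$-rich structures of $\Ka$.
\end{thm*}

\begin{lem}\label{l:con}
$\Ta$ is consistent.
\end{lem}
\begin{proof}
Let $M\in\Ka$ be a model of $T$; for example, take one with no colored points. Consider an instance of Axiom 3 and a tuple $\bar a'$ in $M$ satisfying its premise. By Fact \ref{f:dim}(3), $\varphi(\bar x,\bar a')$ has a solution $\bar d'$ in an $\LL$-elementary extension $N$ with $\dim(\bar d'/M)=k=\dim(\bar d'/\bar a')$. As $\varphi$ is strong,
\[
\dim(\bar d'_J/M)=\dim(\bar d'_J/\bar a')\ge\dim(\bar d_J/\bar a)\quad\text{for all }J.
\]
In particular $\bar d'$ avoids $M$. Color it like $\bar d$ and leave the rest of $N\setminus M$ non-colored. Then $\delta(\bar d'_J/M)\ge\delta(\bar d_J/\bar a)\ge0$ for all $J$. So $M\le N$ and $N\in\Ka$.

Witnesses persist in extensions, and Axioms 1 and 2 are preserved in unions of $\LL$-elementary chains. Iterating the step above therefore produces a model of $\Ta$.
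\end{proof}

\subsection{Two Auxiliary Lemmas}

The first lemma records what the axioms give directly: embeddings that need not be strong.

\begin{lem}\label{l:weak}
Let $\MM\models\Ta$ be $\lambda$-saturated and $A\le\MM$ with $|A|<\lambda$. If $A\le B$ and $B\setminus A$ is finite, then $B$ embeds in $\MM$ over $A$.
\end{lem}
\begin{proof}
The identity of $A$ extends to an $\LL$-elementary map from $A'=B\cap\acl(A)$ into $\MM$. By Lemma \ref{l:closed}(1), this map is a strong embedding and $A'\le B$. So we may assume $A'=A$.

Let $\bar d$ enumerate $B\setminus A$, and let $\theta(\bar x,\bar a)\in\tp_\LL(\bar d/A)$, where $\bar a$ has no repetitions. By monotonicity of dimension, $\bar a\le\bar a\bar d$ and no $d_i$ is in $\acl(\bar a)$. Lemma \ref{l:strong} and Axiom 3 give a solution of $\theta(\bar x,\bar a)$ in $\MM$ colored like $\bar d$. By saturation, all of $\tp_\LL(\bar d/A)$ has such a solution.
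\end{proof}

The second lemma is the only construction needed for completeness.

\begin{lem}\label{l:pad}
Let $A\le B$ with $B\setminus A$ finite, and let $n\ge2$. There is a colored set $B^*\supseteq B$, with $B^*\setminus B$ finite, such that
\begin{enumerate}
\item $A\le B^*$;
\item $\delta(B^*/A)<1/n$;
\item $\delta(C/B)\ge0$ for every $C\subseteq B^*$ with $|C|\le n$.
\end{enumerate}
\end{lem}
\begin{proof}
There are arbitrarily large integers $t$ for which $r=\lceil\alpha t\rceil$ satisfies
\[
0\le r-\alpha t<1/n.
\]
Indeed, the multiples of $\alpha$ are either periodic or dense modulo $1$. Take $t$ so large that $k=t-|p(B\setminus A)|\ge0$ and $s=r-\dim(B/A)\ge n$. Apply Lemma \ref{l:gp} with these $k$ and $s$ in a sufficiently saturated model of $T$. Color every point of the resulting set $E$, and put $B^*=BE$.

The set $B^*\setminus A$ has exactly $t$ colored points. So for $B'\subseteq B\setminus A$ and $E'\subseteq E$,
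\[
\delta(B'E'/A)\ge\min\{\delta(B'/A)+(1-\alpha)|E'|,\ r-\alpha t\}\ge0,
\]
which is 1. Next, $\delta(B^*/A)\le r-\alpha t$, which gives 2. Finally, subsets of $E$ of size at most $n$ are independent over $B$, and $\alpha\le1$; this gives 3.
\end{proof}

\subsection{Completeness}

\begin{prop}\label{p:main}
Let $\MM\models\Ta$ be $\lambda$-saturated and $A\le\MM$ with $|A|<\lambda$. If $A\le B$ and $|B|\le\lambda$, then $B$ embeds strongly in $\MM$ over $A$.
\end{prop}
\begin{proof}
We look for an embedding $g:B\to\MM$ over $A$ such that, for all $F\fin B$ and $n\ge2$,
\begin{equation}\label{e:goal}
\delta(g(F)C)\ge D_B(F)-1/n\quad\text{whenever }C\subseteq\MM,\ |C|\le n.
\end{equation}
Such a $g$ has $D_\MM(g(F))\ge D_B(F)$ for all $F$, and so is strong by Lemma \ref{l:D}.

By Remark \ref{r:type}, these requirements form a set of formulas over $A$ in the at most $\lambda$ unknowns $g(b)$. By saturation it is enough to satisfy finitely many of them. Note that \eqref{e:goal} becomes stronger as $n$ grows. So we may fix $n$ and a set $A\subseteq B_0\subseteq B$ with $B_0\setminus A$ finite, and look for an embedding of $B_0$ over $A$ satisfying \eqref{e:goal} for this $n$ and all $F\fin B_0$.

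Apply Lemma \ref{l:pad} to $A\le B_0$ and $n$. Embed the resulting set $B^*$ in $\MM$ over $A$ by Lemma \ref{l:weak}, and identify it with its image. Let $C\subseteq\MM$ with $|C|\le n$. Since $A\le\MM$,
\[
\delta(C/B^*)=\delta(CB^*/A)-\delta(B^*/A)>-1/n.
\]
By \eqref{e:sub} and Lemma \ref{l:pad}(3),
\[
\delta(C/B_0)\ge\delta(C\cap B^*/B_0)+\delta(C/B^*)>-1/n.
\]
For $F\fin B_0$, a second use of \eqref{e:sub} gives
\[
\delta(FC)\ge\delta\big((FC)\cap B_0\big)+\delta(C/B_0)>D_B(F)-1/n.\qedhere
\]
\end{proof}

\begin{thm}\label{t:main}
$\Ta$ is complete. For every infinite $\lambda$, its $\lambda$-saturated models are $\lambda$-rich. For admissible $\lambda$, every $\lambda$-rich structure is a $\lambda$-saturated model of $\Ta$.
\end{thm}
\begin{proof}
Let $\MM\models\Ta$ be $\lambda$-saturated. Let $M_1\le M_2$ be generated by fewer than $\lambda$ elements, with $M_1\le\MM$. Choose a generating set $A$ of $M_1$ with $|A|<\lambda$ and $p(M_1)\subseteq A$. This is possible even for $\lambda=\aleph_0$, as then $|p(M_1)|\le\dim(M_1)/\alpha$ is finite. Now $A\le M_1$, so Proposition \ref{p:main} embeds $M_2$ strongly in $\MM$ over $A$, and hence over $M_1$. Thus $\MM$ is $\lambda$-rich.

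In particular, any two $\omega_1$-saturated models of $\Ta$ are elementarily equivalent by Lemma \ref{l:bf}. With Lemma \ref{l:con}, this proves completeness.

Finally, let $\lambda$ be admissible and $M$ be $\lambda$-rich. Take a $\lambda$-saturated $\MM\models\Ta$. By Lemma \ref{l:bf}, $M\equiv\MM$. Let $q$ be a $1$-type over a set $X\subseteq M$ of size $<\lambda$; we may assume $X\le M$. There is a strong embedding $f:X\to\MM$ by Proposition \ref{p:main}, and it is elementary by Lemma \ref{l:bf}. Realize $f(q)$ in $\MM$. One step of the back-and-forth carries the realization back to $M$.
\end{proof}

From now on $\CC$ is a monster model of $\Ta$, and $\tp$ denotes $\LL_p$-types. Theorem \ref{t:main} and Lemma \ref{l:bf} give the description of types.

\begin{cor}\label{c:types}
An embedding of one small closed subset of $\CC$ onto another is $\LL_p$-elementary.
\end{cor}

\section{Transfer of Dependence and Strong Dependence}

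We use the following two characterizations. The first is the usual one by alternation \cite[Section 2.1]{S15}, and the second is \cite[Observation 2.1]{Sh14}. Indiscernible sequences are infinite, and their terms are tuples of at most countable length.

\begin{fact}\label{f:nip}
Let $T'$ be a complete theory in a countable language.
\begin{enumerate}
\item $T'$ is dependent if and only if, for every indiscernible sequence $(a_i)_{i<\omega_1}$ and every finite set $B$, the type of $a_i$ over $B$ is eventually constant. The same then holds for countable $B$.
\item $T'$ is strongly dependent if and only if, for every indiscernible sequence $(a_i)_{i\in I}$ and every finite set $B$, the order $I$ splits into finitely many convex sets on each of which the type of $a_i$ over $B$ is constant.
\end{enumerate}
\end{fact}

One lemma reduces both conditions for $\Ta$ to the same conditions for $T$.

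\begin{lem}\label{l:ind}
Let $(a_i)_{i\in I}$ be indiscernible in $\CC$ and let $B$ be finite. There are countable sets $E\subseteq\CC$ and $I_0\subseteq I$, both finite if $\alpha$ is rational, with the following property. For each infinite convex subset $J$ of $I$ disjoint from $I_0$, there is an indiscernible sequence $(c_i)_{i\in J}$ such that, for $i,j\in J$,
\[
\tp_\LL(c_i/E)=\tp_\LL(c_j/E)\ \Longrightarrow\ \tp(a_i/B)=\tp(a_j/B).
\]
\end{lem}
\begin{proof}
Let $N=\cl(\bigcup_{i\in I}a_i)$. Lemma \ref{l:closed}(3) gives a set $E\supseteq B$ of the required size with $NE\le\CC$. By the finite character of $\dim$ and of $\cl$, there is $I_0$ of the required size such that $E$ is independent from $N$ over $\cl(A)$, where $A=\bigcup_{i\in I_0}a_i$. Put $Y_i=\cl(Aa_i)$.

Each $Y_iE$ is closed. Indeed, let $C\fin NE\setminus Y_iE$. Then $C\subseteq N$, and $E$ is independent from $N$ over $Y_i$. Hence $\delta(C/Y_iE)=\delta(C/Y_i)\ge0$, and so $Y_iE\le NE\le\CC$.

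Now fix $J$. The sequence $(a_i)_{i\in J}$ is indiscernible over $A$. Enumerate one of the sets $Y_j$, $j\in J$, by a countable tuple beginning with $a_j$, and let $q$ be the type of this tuple over $A$. Every $a_i$, $i\in J$, extends to a realization of $q$. Since $\cl$ commutes with automorphisms, any such extension enumerates $Y_i$. By Ramsey's theorem and compactness, followed by an automorphism over $A$, we can choose these extensions $c_i$ so that $(c_i)_{i\in J}$ is indiscernible.

Suppose that $\tp_\LL(c_i/E)=\tp_\LL(c_j/E)$. The map fixing $E$ and sending $c_i$ to $c_j$ is then $\LL$-elementary. It preserves colors, since $c_i$ and $c_j$ both realize $q$. Its domain $Y_iE$ and its range $Y_jE$ are closed, so it is $\LL_p$-elementary by Corollary \ref{c:types}. It fixes $B$ and sends $a_i$ to $a_j$.
\end{proof}

\begin{thm}
If $T$ is dependent, then $\Ta$ is dependent.
\end{thm}
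\begin{proof}
Apply Lemma \ref{l:ind} with $I=\omega_1$, and let $J$ be a final segment above the countable set $I_0$. By Fact \ref{f:nip}(1) for $T$, the type $\tp_\LL(c_i/E)$ is eventually constant. Hence so is $\tp(a_i/B)$.
\end{proof}

\begin{thm}
If $T$ is strongly dependent and $\alpha$ is rational, then $\Ta$ is strongly dependent.
\end{thm}
\begin{proof}
In Lemma \ref{l:ind}, both $E$ and $I_0$ are now finite. So $I$ splits into finitely many singletons and finitely many infinite convex sets $J$ disjoint from $I_0$. By Fact \ref{f:nip}(2) for $T$, each $J$ splits into finitely many convex sets on which $\tp_\LL(c_i/E)$ is constant. On these sets $\tp(a_i/B)$ is constant too.
\end{proof}

We finish with irrational $\alpha$. In \cite{JPK} a linear order is used to tell the terms of an indiscernible sequence apart. The function $D$ can do this instead.

\begin{thm}
If $\alpha$ is irrational, then $\Ta$ is not strongly dependent.
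\end{thm}
\begin{proof}
For $i<\omega$ choose integers $s_i\ge2$ and $k_i$ such that $\epsilon_i=\alpha k_i-s_i$ lies in the interval $(0,2^{-i-1})$. In a saturated model of $T$, take an $\LL$-indiscernible sequence of elements $C=(c_i)_{i<\omega}$, an element $b$ and $s_i$-tuples $\bar g_i$, such that all these elements together are independent. Apply Lemma \ref{l:gp} to $\emptyset\subseteq\{b,c_i\}$ and $\bar g_i$. This gives a $k_i$-element set $E_i\subseteq\acl(bc_i\bar g_i)$ such that, for $F\subseteq E_i$,
\[
\dim(F/bc_i)=\min\{|F|,s_i\},\qquad\dim(F/b)=\dim(F/c_i)=\min\{|F|,s_i+1\}.
\]
The sets $c_iE_i$ are independent over $b$ and avoid $\acl(b)$, so they are disjoint. Let $H=Cb\cup\bigcup_iE_i$, and color exactly the points of $\bigcup_iE_i$. For $F\subseteq E_i$ we then have
\begin{equation}\label{e:blocks}
\delta(F/b)\ge0,\qquad\delta(F/bc_i)\ge-\epsilon_i=\delta(E_i/bc_i).
\end{equation}

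We first show that $C\le H$. It is enough to test finite sets $F$ of colored points. Put $F_i=F\cap E_i$. By independence, $\delta(F/Cb)=\sum_i\delta(F_i/bc_i)$. If $|F_i|\le s_i$ for all $i$, then every term is non-negative, and $\delta(F/C)\ge\delta(F/Cb)\ge0$. Otherwise $b\in\acl(c_iF_i)$ for some $i$, and
\[
\delta(F/C)=1+\delta(F/Cb)\ge1-\textstyle\sum_i\epsilon_i>0.
\]
Thus $\emptyset\le C\le H$, and by Proposition \ref{p:main} we may assume $H\le\CC$. As $C$ has no colored points, all its subsets are closed in $\CC$. So $C$ is $\LL_p$-indiscernible by Corollary \ref{c:types}.

Next we compute $D_\CC(bc_i)$, which equals $D_H(bc_i)$ by Lemma \ref{l:D}. If $bc_i\subseteq G\fin H$, then
\[
\delta(G)=1+\sum_j\delta\big(G\cap(c_jE_j)/b\big).
\]
By \eqref{e:blocks}, every term of the sum is non-negative and the $i$-th term is at least $1-\epsilon_i$. So $\delta(G)\ge2-\epsilon_i$, with equality for $G=bc_iE_i$. Hence $D_\CC(bc_i)=2-\epsilon_i$.

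The function $D_\CC$ is invariant under automorphisms, and the $\epsilon_i$ take infinitely many values. Therefore the $c_i$ realize infinitely many types over $b$, and Fact \ref{f:nip}(2) completes the proof.
\end{proof}

\end{document}
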